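\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}

\title{Jacobians of Cubics in Severi--Brauer Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Asher Auel asked which elliptic curves $E$ are Jacobians of smooth cubics in the Severi--Brauer surface of a given algebra $A$ of degree three. Saltman answered in terms of the Galois module $E[3]$ and skew commuting pairs in a scalar extension of $A$. We give a short proof of his theorem. Two commuting operators on a nine dimensional space turn out to have exactly nine common eigenlines. Each eigenline carries the Weierstrass model of $E$ into the surface, and all nine have the same image. That image is the required curve.
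\end{abstract}

\section{Introduction}

A central simple algebra $A/F$ of degree three has a Severi--Brauer surface $\SB(A)$, which becomes a projective plane over the separable closure $\bar F$. The smooth genus one curves $C$ on this surface are those which become cubics, and Auel's question is which elliptic curves $E/F$ occur as their Jacobians.

There is an evident necessary condition. The translations of $C$ by points of $E[3]$ extend to the plane, so the automorphism group of the plane contains a copy of $E[3]$. This copy has the right Galois action, and commutators of matrices induce the Weil pairing on it. The main theorem of Saltman's paper \cite{Sa}, which is Theorem~\ref{main} below, says that the existence of such a subgroup is also sufficient.

To see why, suppose the subgroup is given. Then $E[3]$ acts on two planes, namely $\SB(A)$ and the plane of a Weierstrass model of $E$. Finding the isomorphisms over $\bar F$ which match the two actions is an eigenvector problem. It has nine solutions, and they differ by translations of $E$. The Galois group can only permute these solutions. A translation changes neither the image of $E$ nor the induced map on Jacobians, so both are defined over $F$.

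We know of two earlier routes to the theorem. Saltman constructs a group from the nine inflection points, studies the pencil of cubics through these points and the action on it of the Hessian group $(\Z/3\Z)^2\rtimes\SL_2(\Z/3\Z)$, and uses this action to select a Galois stable member. None of that geometry is needed here. Over a perfect field the theorem can also be assembled from the work of Cremona, Fisher, O'Neil, Simon and Stoll \cite{C1}, which builds on \cite{O1}. One classifies theta groups by $H^1(F,E[3])$ (\cite[\S1.6]{C1}) and twists $E\subset\PP^2$ by the resulting class (\cite[\S1.3]{C1}). This gives a curve in some Severi--Brauer surface, which one identifies with $\SB(A)$ by comparing two descriptions of the obstruction map to the Brauer group (\cite[\S2 and Proposition 4.10]{C1}). Our curve lies in $\SB(A)$ from the start, so the classification, the twisting and the comparison of Brauer classes all disappear.

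The statements of our two lemmas are classical, and we prove both in full. The first is the commutator description of the Weil pairing \cite[\S23]{M2}. Our proof pairs points with tangent lines, a device also used in \cite{C2}. The second combines the finite Stone--von Neumann theorem \cite[\S1]{M1} with the fact that the image of the Heisenberg group in $\PGL_3$ is its own centralizer; compare \cite[Lemmas 1.30 and 4.8]{C1}. Obtaining $C$ from $E$ by a change of coordinates over $\bar F$ is the idea of the flex algebra method of \cite{C1}. That this change matters only modulo $E[3]$ also underlies the description of the Hilbert scheme of such curves by Antieau, Auel and Scavia \cite[\S2]{AAS}. What we contribute is the reduction of Saltman's theorem to a single count of eigenvectors. The argument treats all $j$ invariants alike and also covers characteristic two. The last section, which the proof does not use, writes down the equation of the curve.

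\section{Preliminaries}

Let $F$ be a field of characteristic not three, with separable closure $\bar F$ and Galois group $\bar G=\Gal(\bar F/F)$. Fix a primitive third root of one $\rho\in\bar F$. If $h$ is an $\bar F$ morphism between $F$ varieties and $\sigma\in\bar G$, we write ${}^\sigma h=\sigma h\sigma^{-1}$. We use Galois descent only in its basic form: a closed subvariety preserved by $\bar G$, or a morphism fixed by $\bar G$, is defined over $F$.

Let $A/F$ be central simple of degree three and let $\SB(A)$ be its variety of three dimensional right ideals. Write $\bar A=A\otimes_F\bar F=\End(V)$. Over $\bar F$, the surface $\SB(A)$ is the plane $\PP(V)$ of lines in $V$, with automorphism group $\PGL(V)=\bar A^*/\bar F^*$. The action of $\bar G$ on both is always the one coming from $A$. For $F\subset K\subset\bar F$, Hilbert's Theorem 90 gives
\begin{equation}\label{h90}
\PGL(V)^{\Gal(\bar F/K)}=(A\otimes_FK)^*/K^*.
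\end{equation}
If $s,s'\in\PGL(V)$ commute and $u,u'\in\GL(V)$ lift them, define the scalar $\langle s,s'\rangle$ by $uu'=\langle s,s'\rangle u'u$. It does not depend on the lifts.

The Jacobian $E(C)$ of a genus one curve $C/F$ acts on $C$ by translation, and this action is defined over $F$. An isomorphism $h$ of genus one curves induces an isomorphism $h_*$ of Jacobians, compatibly with composition and Galois conjugation. A translation induces the identity.

For an elliptic curve $E/F$, the group $E[3]\cong(\Z/3\Z)^2$ consists of $\bar F$ points and carries the Weil pairing $e$. Like Saltman, we take the definition in \cite[III.8]{Si}. Given $P,Q\in E[3]$, choose a degree zero divisor $D$ in the class $Q$ and a function $g$ with divisor $[3]^*D$. Then
\begin{equation}\label{weil}
g(R+P)=e(P,Q)\,g(R).
\end{equation}
Any $D$ in the class will do, since changing $D$ multiplies $g$ by a function of $3R$. The pairing is bilinear, alternating and nondegenerate, so $E[3]$ has a basis $P,Q$ with $e(P,Q)=\rho$.

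Call a homomorphism $\phi:E[3]\to\PGL(V)$ \emph{symplectic} if $\langle\phi(P),\phi(Q)\rangle=e(P,Q)$ for all $P,Q$. Such a $\phi$ is injective, as $e$ is nondegenerate.

\section{Classical Facts}

In this section we work over $\bar F$ and ignore the Galois action. We first show that a cubic gives a symplectic homomorphism.

\begin{lemma}\label{translate}
Let $C\subset\PP(V)$ be a smooth cubic with Jacobian $E$. Translation by $P\in E[3]$ is the restriction of a unique $t_C(P)\in\PGL(V)$, and $t_C$ is a symplectic homomorphism.
\end{lemma}

\begin{proof}
Translation by $P$ changes the class of a degree three divisor by $3P=0$. It therefore preserves the complete linear system which embeds $C$, and extends uniquely to the plane. By uniqueness $t_C$ is a homomorphism.

To compare the pairings, pass to the algebraic closure and identify $C$ with $E$ by taking an inflection point as origin. Let $f$ be the equation of $C$. Take $P,Q\in E[3]$, where we may assume $Q\ne0$, and lift $t_C(P),t_C(Q)$ to $u,w\in\GL(V)$ with $f\circ u=f$. Write $uw=c\,wu$. Determinants show that $c^3=1$.

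The tangent line at $R=[v]\in C$ is the kernel of the linear form $df_v$, and it meets $C$ only at $R$ and $-2R$. Hence the cubic form $v\mapsto df_v(w^{\pm1}v)$ vanishes at $R$ exactly when $R\pm Q=-2R$, that is, when $3R=\mp Q$. There are nine such points, so by B\'ezout's theorem each is a simple zero. Thus
\[
g(R)=\frac{df_v(wv)}{df_v(w^{-1}v)}
\]
has divisor $[3]^*D$, where $D=(-Q)-(Q)$ has class $-2Q=Q$. Now $w^{\pm1}u=c^{\mp1}uw^{\pm1}$, and $df_{uv}\circ u=df_v$ by the chain rule. Replacing $v$ by $uv$ gives $g(R+P)=c^{-2}g(R)=c\,g(R)$. By \eqref{weil}, $c=e(P,Q)$.
\end{proof}

Next comes the count of eigenvectors.

\begin{lemma}\label{nine}
Let $W$ and $V$ be three dimensional, and let $t:E[3]\to\PGL(W)$ and $\phi:E[3]\to\PGL(V)$ be symplectic. There is an isomorphism $h:\PP(W)\to\PP(V)$ such that
\begin{equation}\label{match}
h\circ t(T)=\phi(T)\circ h\qquad\text{for all }T\in E[3],
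\end{equation}
and every other such isomorphism is $h\circ t(T)$ for some $T\in E[3]$.
\end{lemma}

\begin{proof}
Choose a basis $P,Q$ of $E[3]$ with $e(P,Q)=\rho$. Lift $t(P),t(Q)$ to $a,b\in\GL(W)$ and $\phi(P),\phi(Q)$ to $u,w\in\GL(V)$, scaling all four to have cube one. Since $ab=\rho ba$ and $uw=\rho wu$, the two operators
\[
m\mapsto uma^{-1},\qquad m\mapsto wmb^{-1}
\]
on $\Hom(W,V)$ commute. The solutions of \eqref{match} are their invertible common eigenvectors, taken up to scalars.

Both operators have cube one, so there is a common eigenvector $m\neq0$, say $um=\lambda ma$ and $wm=\mu mb$. The kernel of $m$ is preserved by $a$ and $b$ and has dimension $d<3$. Taking determinants of $ab=\rho ba$ on this kernel gives $\rho^d=1$. So $d=0$, and $m$ defines a solution $h$.

For $0\le i,j\le2$, the map $ma^ib^j$ is a common eigenvector with eigenvalues $(\rho^j\lambda,\rho^{-i}\mu)$. These nine pairs are distinct and $\Hom(W,V)$ has dimension nine. Hence every common eigenvector is a multiple of some $ma^ib^j$, and so defines $h\circ t(iP+jQ)$.
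\end{proof}

\section{General $F$}

It remains to let $\bar G$ act on the nine solutions.

\begin{theorem}[Saltman]\label{main}
Let $F$ be a field of characteristic not three, $E/F$ an elliptic curve and $A/F$ a central simple algebra of degree three. Set $K=F(E[3])$ and $G=\Gal(K/F)$. The following are equivalent.
\begin{enumerate}
\item[(a)] There is a smooth cubic $C\subset\SB(A)$ with $E(C)\cong E$ over $F$.
\item[(b)] There is a $G$ stable subgroup $S\subset(A\otimes_FK)^*/K^*$, generated by the images of elements $x',y'$ with $x'y'=\rho y'x'$, which is isomorphic to $E[3]$ as a Galois module with pairing.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (b) says exactly that there is a $\bar G$ equivariant symplectic homomorphism $\phi:E[3]\to\PGL(V)$. Indeed, the isomorphism in (b) is such a $\phi$. In the other direction, $\phi$ is injective, and its image $S$ is Galois stable and lies in $(A\otimes_FK)^*/K^*$ by \eqref{h90}. For $x',y'$ take lifts of $\phi(P),\phi(Q)$, where $e(P,Q)=\rho$.

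Assume (a). For $\sigma\in\bar G$ and $T\in E[3]$, both ${}^\sigma(t_C(T))$ and $t_C(\sigma T)$ extend translation by $\sigma T$, so they are equal by Lemma~\ref{translate}. Thus $\phi=t_C$ is equivariant and symplectic.

Assume $\phi$ is given. Embed $E$ in $\PP^2_F$ by a Weierstrass equation. The previous paragraph, applied to the split algebra, shows that $t=t_E$ is equivariant and symplectic. Let $h:\PP^2_{\bar F}\to\PP(V)$ be as in Lemma~\ref{nine}. Because $t$ and $\phi$ are equivariant, each ${}^\sigma h$ again satisfies \eqref{match}. Hence
\[
{}^\sigma h=h\circ t(T_\sigma)\qquad\text{for some }T_\sigma\in E[3].
\]
Now $t(T_\sigma)$ acts on $E_{\bar F}$ as a translation. It follows first that $\sigma(h(E_{\bar F}))={}^\sigma h(E_{\bar F})=h(E_{\bar F})$, so $h(E_{\bar F})$ descends to a smooth cubic $C\subset\SB(A)$. It follows second that the isomorphism $h_*:E_{\bar F}\to E(C)_{\bar F}$ satisfies ${}^\sigma(h_*)=h_*\circ t(T_\sigma)_*=h_*$, so it is defined over $F$.
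\end{proof}

\section{Examples}

The simplest case is $K=F$. Then $\rho\in F$, and by Wedderburn's theorem $A$ is cyclic, so it contains units with $x'y'=\rho y'x'$. Both Galois actions in (b) are trivial, and so every $E$ with rational three torsion occurs. This case is discussed in \cite{Sa}, and is treated in every degree in \cite[Theorem C]{AA}.

For any $K$, the curve we constructed is a linear image of the Weierstrass model, so one computation on that model gives its equation. For earlier ways to recover a cubic from the action of $E[3]$, see \cite{O2} and the Hesse pencil method of \cite{C1}. Assume the characteristic is not two or three, let $E$ be the zero set of
\[
f=Y^2Z-X^3-a_4XZ^2-a_6Z^3,
\]
and write $T=(X_T:Y_T:1)$ for nonzero $T\in E[3]$. For $s\in\PGL(V)$ with lift $u$, set
\[
\Delta_s(v)=\det(v,uv,u^{-1}v).
\]
This cubic form is independent of the lift. The forms $\Delta_{t(T)}$ define the classical triangles through the inflection points, whose relation to the coordinates of $T$ is used in \cite{F}.

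\begin{proposition}
For any basis $P,Q$ of $E[3]$, the curve constructed from $\phi$ in Theorem~\ref{main} has equation $Y_P\,\Delta_{\phi(P)}=Y_Q\,\Delta_{\phi(Q)}$ in $\PP(V)$.
\end{proposition}

\begin{proof}
Pulling back by $h$, we may assume that $\phi=t$ and the curve is $E$. Fix a nonzero $T\in E[3]$ and put $\xi=X-X_TZ$. The tangent at $T$ is $Y=L$, where $L=Y_TZ+\lambda\xi$ for some $\lambda$. Set $p=Y-L$, $q=-Y-L$ and $r=2Y_TZ$. Then $p+q+r=-2\lambda\xi$, and since $T$ is an inflection point,
\[
f=(Y^2-L^2)Z-\xi^3=-pqr/(2Y_T)-\xi^3.
\]
The linear map $u:(\xi,p,r)\mapsto(\xi,r,q)$ permutes $p,q,r$ cyclically. It preserves $f$ and has determinant one, so it preserves the invariant differential of $E$. In our characteristic this makes it a translation. It sends the origin to $T$, so it lifts $t(T)$.

The change of coordinates from $(X,Y,Z)$ to $(\xi,p,r)$ has determinant $2Y_T$. Therefore
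\[
2Y_T\Delta_{t(T)}=
\begin{vmatrix}\xi&p&r\\ \xi&r&q\\ \xi&q&p\end{vmatrix}
=-\xi\bigl(3Y^2+(L+r)^2\bigr).
\]
It follows that
\[
2Y_P\Delta_{t(P)}-2Y_Q\Delta_{t(Q)}-3(X_P-X_Q)f
\]
is a cubic form in $X$ and $Z$ alone. It vanishes at every $R\in E[3]$, because $R$, $R+T$ and $R-T$ are collinear. The nonzero points of $E[3]$ give four distinct values of $X/Z$, so this form is zero. Since $X_P\neq X_Q$, the proposition follows.
\end{proof}

\end{document}
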